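\documentclass[twocolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Super-Arrhenius Relaxation and the Adam-Gibbs Relation\\ in Ising Spin Glasses in a Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian Edwards-Anderson spin glass in a field $h$ has been proposed as a model of supercooled liquids. We determine rigorously how its mean relaxation time $\tau$ grows as $T\to0$. In one dimension $\ln\tau\simeq 2J^2/T^2$ for every $h>0$. On the cubic lattice $\ln\tau$ is of order $J^4/(hT^3)$ for $h\ge 8J$, and it grows at least as fast as $T^{-3}$ in any field. The entropy is of order $T$, so the Adam-Gibbs relation holds in the chain and fails in three dimensions. The apparent Kauzmann paradox of the chain is described by an exact scaling function.
\end{abstract}
\maketitle

\section{Introduction}

When a glass-forming liquid is cooled it loses entropy and slows down, and the two effects seem to be linked~\cite{DeSt01}. The excess entropy $S$ extrapolates to zero at the Kauzmann temperature $T_K$. The relaxation time $\tau$ rises faster than an Arrhenius law and is usually fitted to the Vogel-Fulcher (VF) form. The Adam-Gibbs (AG) relation~\cite{AdGi}, $\ln\tau\propto1/TS$, connects the two. All of these rest on fits over a limited range of temperature, which cannot decide what the true law is.

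Tarzia and Moore~\cite{TM}, using the mapping of Moore and Yeo~\cite{MoYe06}, found the same features in the Edwards-Anderson (EA) model~\cite{EA} in a uniform field. In one dimension ($1d$) they used numerical decimation and Monte Carlo simulation. They interpreted $T_K$ as a crossover and stated that the eventual divergence of $\tau$ at $T=0$ is of Arrhenius type. In three dimensions ($3d$) they used the Migdal-Kadanoff approximation and did not simulate the dynamics. A picture of independent domains led them to a $1/T^2$ formula for $\ln\tau$ and to the AG relation.

We shall derive the low-temperature laws of this model on the hypercubic lattice without approximation. By $\tau$ we mean the mean relaxation time, that is, the time integral of the disorder-averaged equilibrium autocorrelation function. Energies are measured in units of the standard deviation $J$ of the couplings, and $k_B=1$.

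In $1d$, for every $h>0$, $\tau$ is finite at all $T>0$, and as $T\to0$
\begin{equation}\label{eq:main1}
\ln\tau=\frac{2}{T^2}+O(T^{-3/2}).
\end{equation}
This is the B\"assler law~\cite{Bassler}, with a coefficient that does not depend on the field. For $d\ge2$ there are positive constants $c$, $C$ and $h_d$, depending only on $d$, such that
\begin{equation}\label{eq:main3}
\frac{c}{h^{d-2}\,T^{d}}\le\ln\tau\le\frac{C}{h^{d-2}\,T^{d}}
\end{equation}
whenever $h\ge h_d$ and $T\le c/h$. One may take $h_2=5$ and $h_3=8$. The lower bound holds in \emph{every} field, provided $h$ is replaced by $\max(h,1)$ both in the bound and in the range of $T$. We also show that $S$ is of order $T$. The AG relation is therefore asymptotically correct, up to bounded factors, in $1d$ and (for $h\ge5$) in $2d$, while in $3d$ it fails for all $h>0$. Finally, we obtain the entropy of the chain in closed form in the weak-field region $T\sim h^{2/3}$, where its Kauzmann paradox occurs.

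The slow dynamics is due to rare regions. Their effect at \emph{fixed} temperature has a long history. Randeria, Sethna and Palmer~\cite{RSP} argued that they give the autocorrelation function a tail $\exp[-k(\ln t)^{d/(d-1)}]$, and Ref.~\cite{DRS} proved lower bounds of this form for diluted models. The closest rigorous upper bounds are those of Refs.~\cite{CMM,ACCMM}, whose result for the averaged tail concerns bounded couplings, and of Ref.~\cite{EEGP} for the random-field ferromagnet. The exponent $d$ in Eq.~(\ref{eq:main3}) can be guessed by integrating this tail with $k\propto T^{d/(d-1)}$. To prove it one needs estimates that remain sharp as $T\to0$ when the couplings are unbounded and frustrated. As far as we know, Eqs.~(\ref{eq:main1}) and (\ref{eq:main3}) have not been obtained before. Our main tool is an inequality that bounds $\tau$ by the cluster on which two equilibrium replicas disagree. Like the bounds of Montanari and Semerjian~\cite{MoSe}, it relates a time to a static object, but it involves the barrier of the cluster and not the volume of an enclosing ball.

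In Sec.~\ref{sec:gen} we define the model and derive bounds valid in all dimensions. Section~\ref{sec:1d} treats the statics and dynamics of the chain, and Sec.~\ref{sec:3d} treats $d\ge2$. Section~\ref{sec:concl} discusses the consequences and the limits of the results.

\section{The EA model in a field}\label{sec:gen}

The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle xy\rangle}J_{xy}\sigma_x\sigma_y-h\sum_x\sigma_x ,
\end{equation}
on a cube of $N=L^d$ sites with free boundaries. The $J_{xy}$ are independent standard Gaussians, whose density at zero is $\rho_0=(2\pi)^{-1/2}$. We write $\beta=1/T$, $\mu$ for the Gibbs measure, $\langle\cdot\rangle$ for thermal averages and $[\cdot]$ for disorder averages. All bounds hold for every sufficiently large $L$ at given $T$ and $h$, so the limit $L\to\infty$ is taken first. The positive constants $c$ and $C$ may change from line to line and never depend on $L$ or $T$.

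Let $\sigma^A$ be the configuration $\sigma$ with the spins in $A$ reversed. In the heat-bath dynamics the spin at $y$ flips at rate $\mu(\sigma^y)/\{\mu(\sigma)+\mu(\sigma^y)\}$. In equilibrium we define
\begin{equation}
\tau_x=\int_0^\infty\!\langle\sigma_x(t)\sigma_x(0)\rangle_c\,dt,\qquad
\tau=\frac1N\sum_x[\tau_x].
\end{equation}
Thus $\tau=\int_0^\infty C(t)\,dt$, where $C(t)$ is the connected autocorrelation function studied in Ref.~\cite{TM}. Since the dynamics is reversible, $\tau_x$ obeys the standard variational principle
\begin{align}
\tau_x&=\max_g\ \langle\sigma_x\,g\rangle_c^2\,/\,{\cal E}(g),\label{eq:var}\\
{\cal E}(g)&=\sum_{\{\eta,\eta^y\}}\frac{\{g(\eta)-g(\eta^y)\}^2}{\mu(\eta)^{-1}+\mu(\eta^y)^{-1}} .\nonumber
\end{align}
Here $g$ is any nonconstant function of the spins, and the sum is over unordered pairs of configurations differing at one site. Equation~(\ref{eq:var}) shows that Metropolis rates would change $\tau$ by at most a factor of $2$.

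\emph{Entropy.} For $h>0$ and $T\le1$ the entropy per spin satisfies
\begin{equation}\label{eq:S}
c(h,d)\,T\le S\le\frac{\pi^2}{6}\rho_0T+\frac{\ln2}{N}.
\end{equation}
To see this, let $\varphi(u)=\ln(2\cosh u)-u\tanh u$, whose integral over the real line is $\pi^2/6$. For any bond,
\begin{equation}\label{eq:K}
\langle\sigma_x\sigma_y\rangle=\tanh\beta(J_{xy}+K_{xy}),
\end{equation}
where $K_{xy}$ depends only on the other couplings. The variable $\sigma_x\sigma_y$ has entropy $\varphi(\beta J_{xy}+\beta K_{xy})$, and its average over $J_{xy}$ is at most $\pi^2\rho_0T/6$. A configuration is fixed by one spin and the bond variables of a spanning tree, so subadditivity gives the upper bound.

The lower bound is a form of Stillinger's argument from local defects~\cite{Stil}. Put $X_y=\sum_{y'}|J_{yy'}|$, summed over the neighbors of $y$. For an interior site $x$, require that its $2d$ bonds lie within $h/(8d)$ of $-h/(2d)$, that $|h+\sum_yJ_{xy}|\le T$, and that all other bonds touching its neighbors have modulus below $h/(8d)$. This has probability at least $cT$. Each neighbor $y$ then has $X_y<h$, so it is up with probability at least $1/2$ whatever the other spins are. With probability at least $4^{-d}$ all the neighbors are up, and the local field at $x$ then has modulus at most $T$. The entropy of $\sigma_x$ conditioned on all other spins is thus at least $4^{-d}\varphi(1)$. The total entropy is at least the sum of these conditional entropies, which proves Eq.~(\ref{eq:S}). The same event gives $C(0)\ge cT$, so dividing $\tau$ by $C(0)$ would change $\ln\tau$ only by $O(\ln\beta)$.

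\emph{An upper bound on $\tau_x$.} Take two independent samples $\sigma,\sigma'$ from $\mu$, and denote averages over them by $\langle\cdot\rangle_2$. Let $D$ be the connected component of $\{y:\sigma_y\ne\sigma'_y\}$ containing $x$, with $D=\emptyset$ if $\sigma_x=\sigma'_x$. This is the cluster of Refs.~\cite{vdB,Houd}. For any finite set $U$ define the barrier
\begin{equation}
W(U)=\min_{\text{orderings}}\ \max_{A}\sum_{y\in A,\ y'\in U\setminus A}|J_{yy'}| ,
\end{equation}
where $A$ runs over the initial segments of an ordering of $U$. We claim that for every realization of the couplings
\begin{equation}\label{eq:key}
\tau_x\le4\left\langle|D|\,e^{4\beta W(D)}\right\rangle_2 .
\end{equation}
The derivation adapts the canonical paths of Jerrum and Sinclair~\cite{JS} and the cutwidth bound of Ref.~\cite{BKMP}. Restricting the paths to a single disagreement component is an idea used for matchings in Ref.~\cite{Chen}.

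Reversing a set $A\subset D$ in both replicas leaves $D$ unchanged. Since $\sigma+\sigma'=0$ on $D$ and $\sigma=\sigma'$ on the sites adjacent to it, neither the field nor the bonds leaving $D$ contribute to the change in total energy. Hence
\begin{align}
w_A(\sigma,\sigma')&\equiv\frac{\mu(\sigma^A)\mu(\sigma'^A)}{\mu(\sigma)\mu(\sigma')}\nonumber\\
&=\exp\Big(-4\beta\!\!\sum_{y\in A,\ y'\in D\setminus A}\!\!J_{yy'}\sigma'_y\sigma'_{y'}\Big).\label{eq:w}
\end{align}
In particular $w_D=1$. Reversal of $D$ is therefore a symmetry, and it changes the sign of $\sigma_x$ when $D\neq\emptyset$. It follows that
\begin{equation}
\langle\sigma_xg\rangle_c=\langle(\sigma_x-\sigma'_x)g(\sigma)\rangle_2
=\left\langle\sigma_x\{g(\sigma)-g(\sigma^D)\}\right\rangle_2 .
\end{equation}

For each possible $D$ fix an ordering that attains $W(D)$, and pass from $\sigma$ to $\sigma^D$ by flipping spins in this order. Let $\Phi(\eta,y)$ be the probability that this path contains a step between $\eta$ and $\eta^y$, in either direction. Then
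\[
|\langle\sigma_xg\rangle_c|\le\sum_{\{\eta,\eta^y\}}\Phi(\eta,y)\,|g(\eta)-g(\eta^y)| ,
\]
and the Cauchy-Schwarz inequality with Eq.~(\ref{eq:var}) gives
\begin{equation}\label{eq:flow}
\tau_x\le\sum_y\sum_\eta\frac{\Phi(\eta,y)^2}{\mu(\eta)} .
\end{equation}

To compute $\Phi$, perform the same flips on the second replica. Let $A_-$ be the set of sites preceding $y$ in $D$, and let $A_+=A_-\cup\{y\}$. If the pair is $(\eta,\eta')$ just before or just after the flip of $y$, it determines $D$, and the initial pair was $(\eta^{A_\pm},\eta'^{A_\pm})$. Therefore
\begin{equation}\label{eq:Phi}
\frac{\Phi(\eta,y)}{\mu(\eta)}=\sum_{\eta'}\mu(\eta')\,{\bf 1}_{y\in D}\,(w_{A_-}+w_{A_+})(\eta,\eta').
\end{equation}
By Jensen's inequality the term $y$ in Eq.~(\ref{eq:flow}) is at most $2\sum_\pm\langle{\bf 1}_{y\in D}\,w_{A_\pm}^2\rangle_2$. One factor $w_{A_\pm}$ is at most $e^{4\beta W(D)}$. The other is absorbed by the change of variables $(\eta,\eta')\to(\eta^{A_\pm},\eta'^{A_\pm})$, which is an involution preserving $D$. Summing over $y$ yields Eq.~(\ref{eq:key}).

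\emph{The size of $D$.} Call the sublattice containing $x$ even. Given the couplings and the odd spins of both replicas, the even spins are independent. The replicas disagree at an even site $y$ with probability at most
\begin{equation}\label{eq:py}
p_y=1-\left(1+e^{-2\beta(h-X_y)}\right)^{-2},
\end{equation}
which bounds the probability that they are not both up. Distinct even sites share no bond, so the $p_y$ are independent. After the disorder average, the even sites of disagreement are thus stochastically dominated by independent site percolation with density $\bar p=[p_y]$, evaluated at an interior site.

\emph{A lower bound on $\tau$.} For even $\ell$, $b>0$ and $T\le1$ we show that
\begin{align}
\ln\tau\ge{}&2\beta b\,\ell^{d-1}-\tfrac12n_\ell\,(h+b+1)^2\nonumber\\
&-C\ell^d-C\ell^{d-1}\ln(\beta\ell),\label{eq:low}
\end{align}
where $n_\ell=d\ell^{d-1}(\ell-1)$ and $C$ depends only on $d$. As in Refs.~\cite{RSP,DRS}, we use a nearly isolated unfrustrated region. We choose it antiferromagnetic so that the field does not distinguish its two ground states.

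Let $B$ be a cube of side $\ell$. Suppose its $n_\ell$ internal bonds lie between $-h-b-1$ and $-h-b$, and the bonds leaving it have modulus at most $T/(2d\ell^{d-1})$. The marginal of $\mu$ on $B$ is then within a factor $e^{\pm2}$ of the Gibbs measure of the isolated cube. Tile $B$ with dimers. Only a dimer whose bond is broken carries a magnetization, so a configuration with $n$ broken bonds lies at least $2(h+b)n-2hn=2bn$ above the two N\'eel states. Each N\'eel state thus has probability at least $e^{-2}2^{-\ell^d}$.

Let $\Psi$ be the staggered magnetization of $B$. If $\Psi=0$, then $n\ge\ell^{d-1}$. Indeed, join each ordered pair of sites by the path that corrects one coordinate at a time. Each bond is used by at most $\ell^{d+1}/2$ paths, and the $\ell^{2d}/2$ paths between opposite staggered spins must each cross a broken bond. For $g=\operatorname{sgn}\Psi$, with $\operatorname{sgn}0=0$, we obtain
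\[
{\cal E}(g)\le\ell^d\,\mu(\Psi=0)\le e^2\ell^d\,2^{\ell^d}e^{-2\beta b\ell^{d-1}} .
\]
In $\langle\Psi g\rangle_c=\frac12\langle(\Psi-\Psi')(g-g')\rangle_2$ every term is nonnegative. Keeping only opposite N\'eel states gives $\langle\Psi g\rangle_c\ge4e^{-4}\ell^d4^{-\ell^d}$. Some $y\in B$ therefore has $|\langle\sigma_yg\rangle_c|\ge4e^{-4}4^{-\ell^d}$, and by Eq.~(\ref{eq:var})
\[
\sum_{y\in B}\tau_y\ge16\,e^{-10}\,\ell^{-d}\,32^{-\ell^d}\,e^{2\beta b\ell^{d-1}} .
\]
Each internal bond meets its condition with probability at least $\rho_0e^{-(h+b+1)^2/2}$. Each of the at most $2d\ell^{d-1}$ external bonds does so with probability at least $cT/\ell^{d-1}$. The system contains at least $N/(2\ell)^d$ disjoint cubes, and Eq.~(\ref{eq:low}) follows.

\section{The spin glass chain}\label{sec:1d}

We begin with the Kauzmann paradox. The weak-field singularity of the chain at $T=0$ was analyzed by Chen and Ma~\cite{ChMa} and by Gardner and Derrida~\cite{GaDe}, and Ref.~\cite{TM} estimated $T_K\sim h^{2/3}$ from droplet scaling. We let $T$ and $h$ go to zero with
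\begin{equation}
z=2\rho_0T^3/h^2
\end{equation}
fixed, and show that the entropy of the infinite chain obeys
\begin{equation}\label{eq:scal}
\frac{S}{\rho_0T}\to s(z)=\frac{\pi^2}{6}-\frac{1-q(z)}{z}-3q'(z).
\end{equation}
Here, with $b_k=k^{-1}\sum_{j=1}^k(2j-1)^{-1}$,
\begin{equation}\label{eq:cf}
q(z)=\cfrac{1}{4+b_1z-\cfrac{3^2}{8+b_2z-\cfrac{5^2}{12+b_3z-\cdots}}}\ .
\end{equation}
The method, an expansion for transfer matrices most of which are close to the identity, is a standard one~\cite{CLTT}.

Write $J_y$ for the bond between $y$ and $y+1$, and $t_y=\tanh\beta J_y$. Let $m_y$ be the magnetization induced on site $y$ by the chain to its left, without the field at $y$. Then
\[
m_{y+1}=t_y\tanh(\operatorname{artanh}m_y+\beta h).
\]
In the variable $\operatorname{artanh}m$ this map contracts distances by the factor $|t_y|<1$. So $m$ has a unique stationary law, which is symmetric because $t_y$ is. Adding one site at a time gives the free energy density,
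\begin{align}
-\beta f={}&[\ln2\cosh\beta J_y]+\ln\cosh\beta h\nonumber\\
&+[\ln(1+m\tanh\beta h)].\label{eq:f}
\end{align}

Let $M_k=[m^{2k}]$. Substituting $t=\tanh\beta J_y$ in the Gaussian integral gives
\[
[t^{2k}]=1-2\rho_0T\!\int_0^1\frac{1-t^{2k}}{1-t^2}\,dt+O(T^3),
\]
and the integral equals $kb_k$. We expand the recursion to second order in $\beta h$, using $(\beta h)^2=2\rho_0T/z$. The first-order term vanishes by symmetry, and the remainder is $O(T^{3/2})$ because $\tanh^{2k}$ has bounded derivatives. Every limit point of the moments therefore satisfies $M_0=1$ and, for $k\ge1$,
\begin{equation}\label{eq:rec}
(2k-1)M_{k-1}-(4k+zb_k)M_k+(2k+1)M_{k+1}=0 .
\end{equation}

This equation has only one bounded solution. If $\Delta_k$ is the difference of two solutions and $\Delta_1>0$, induction gives $(2k+1)(\Delta_{k+1}-\Delta_k)\ge\Delta_1$, so $\Delta_k$ is unbounded. The solutions of the truncated problem with $M_{n+1}=0$ lie in $[0,1]$ by the maximum principle, and so they converge to the bounded solution. Their first components $q_n(z)$ are the approximants of Eq.~(\ref{eq:cf}). Hence $M_1\to q(z)$.

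The truncated problem reads $({\sf A}+z{\sf B})M=e_1$, where ${\sf B}=\operatorname{diag}(b_k)$ and ${\sf A}$ is the positive matrix of the form $v_1^2+\sum_k(2k+1)(v_k-v_{k+1})^2$. Thus $q_n(z)$ is the average of $1/(z+\lambda)$ over a probability measure on $\lambda>0$ with mean ${\sf A}_{11}=4$. By Vitali's theorem $q$ is analytic for $\operatorname{Re}z>0$, and there $|q-1/z|\le4/|z|^2$. Expanding Eq.~(\ref{eq:f}) now gives
\begin{equation}
f=-[|J_y|]-\rho_0T^2\left\{\frac{\pi^2}{12}+\frac{1-q(z)}{z}\right\}+o(T^2).
\end{equation}
At fixed $h$ the free energy is concave in $T$, and the limit is differentiable. The derivatives therefore converge too, which proves Eq.~(\ref{eq:scal}).

For large $z$, Cauchy's estimates give $s=\pi^2/6-1/z+O(z^{-2})$ and $s'=z^{-2}+O(z^{-3})$. The tangent to the limiting entropy curve at a given $z$ reaches zero at
\begin{equation}
T_K=\frac{3zs'(z)}{s(z)+3zs'(z)}\left(\frac{zh^2}{2\rho_0}\right)^{1/3},
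\end{equation}
which is positive for all large $z$. The extrapolated entropy thus vanishes at a temperature proportional to $h^{2/3}$, with a coefficient that depends on where the extrapolation is made. The true entropy is positive and its scaling function is analytic.

We turn to the dynamics, at fixed $h>0$. Taking $\ell=2$ and $b=2\beta-h$ in Eq.~(\ref{eq:low}) gives
\[
\ln\tau\ge4\beta^2-\tfrac12(2\beta+1)^2-O(\beta)=2\beta^2-O(\beta).
\]
The responsible object is a pair of spins joined by a bond of strength about $2/T$.

For the matching upper bound, Eq.~(\ref{eq:key}) is too crude, since it counts the barrier once in each replica. We return to Eq.~(\ref{eq:Phi}). The set $D$ is now an interval, which we order from left to right. Then $w_{A_+}$ equals either $1$ or $\exp(-4\beta J_y\eta'_y\eta'_{y+1})$, and likewise for $w_{A_-}$ with $y-1$ in place of $y$. Hence $\Phi(\eta,y)/\mu(\eta)\le2+R_{y-1}+R_y$, where by Eq.~(\ref{eq:K})
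\begin{align}
R_y&=\left\langle e^{-4\beta J_y\sigma_y\sigma_{y+1}}\right\rangle
=\frac{\cosh\beta(K_y-3J_y)}{\cosh\beta(K_y+J_y)}\nonumber\\
&\le2e^{2\beta|J_y|+2\beta|K_y|},\label{eq:R}
\end{align}
and $R_y=0$ for a missing bond. Since $\sum_\eta\Phi(\eta,y)=2\langle{\bf 1}_{y\in D}\rangle_2$, Eq.~(\ref{eq:flow}) becomes
\begin{equation}\label{eq:tau1}
\tau_x\le2\sum_y(2+R_{y-1}+R_y)\langle{\bf 1}_{y\in D}\rangle_2 .
\end{equation}

It remains to show that $K_y$ contributes little. Let $u_y=h+T\operatorname{artanh}m_y$ be the effective field on $y$ when the bond $J_y$ is removed, and let $v$ be the corresponding field on $y+1$. Then $\tanh\beta K_y=\tanh\beta u_y\tanh\beta v$, so $|K_y|\le|u_y|$. The recursion for $m$ gives
\[
|u_y|\le h+\min(|J_{y-1}|,|u_{y-1}|).
\]
Iterating, $|u_y|\le jh+|J_{y-j}|$ for every $j\ge1$, with missing bonds set to zero. Averaging over $j=1,\dots,n$ and using $[e^{\lambda|J_y|}]\le2e^{\lambda^2/2}$, we find
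\begin{equation}
\big[e^{\lambda|u_y|}\big]\le2^n\exp\left(\lambda nh+\frac{\lambda^2}{2n}\right).
\end{equation}
For $\lambda\ge1$ and $n=\lceil\sqrt\lambda\,\rceil$ the right side is $\exp O(\lambda^{3/2})$. As $u_y$ is independent of $J_y$, for $1<k\le2$ and $T\le1$
\begin{equation}\label{eq:Rk}
[R_y^k]^{1/k}\le\exp\left(2k\beta^2+C\beta^{3/2}\right).
\end{equation}

By Eq.~(\ref{eq:py}), $\bar p\le1-\frac14\text{Prob}(X_y<h)$, which is less than $1$ and independent of $T$. The interval from $x$ to $y$ contains at least $|x-y|/2$ even sites, so $[\langle{\bf 1}_{y\in D}\rangle_2]\le\bar p^{\,|x-y|/2}$. H\"older's inequality applied to Eq.~(\ref{eq:tau1}) gives
\[
[\tau_x]\le4\left(1+\max_y[R_y^k]^{1/k}\right)\sum_y\bar p^{\,|x-y|(k-1)/2k}.
\]
With $k=2$ this is bounded uniformly in $L$ at every $T>0$. With $k=1+T$ the sum is $O(\beta)$, and Eq.~(\ref{eq:Rk}) gives $\ln\tau\le2\beta^2+O(\beta^{3/2})$. This completes the derivation of Eq.~(\ref{eq:main1}).

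\section{Three dimensions and general $d\ge2$}\label{sec:3d}

The argument is the same for all $d\ge2$, and in this section the constants depend only on $d$ unless stated otherwise. For the lower bound put $H=\max(h,1)$ and take $b=H$ in Eq.~(\ref{eq:low}):
\[
\ln\tau\ge2\beta H\ell^{d-1}-C_1H^2\ell^d-C\ell^{d-1}\ln(\beta\ell),
\]
with $C_1\ge1$. Let $\ell$ be the largest even integer not exceeding $\beta/(C_1H)$. If $T\le c/H$ with $c$ small, then $\ell\ge\beta/(2C_1H)$ and the last term is at most $\frac12\beta H\ell^{d-1}$. Hence
\begin{equation}\label{eq:low3}
\ln\tau\ge\tfrac12\beta H\ell^{d-1}\ge c\,\beta^dH^{2-d}.
\end{equation}
These slow regions have a linear size of order $1/HT$, and their couplings do not grow as $T$ is lowered.

For the upper bound we must control the barrier of an arbitrary cluster whose bonds may be very unequal. We show that, with $\gamma=d/(d-1)$,
\begin{equation}\label{eq:cut}
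W(D)\le C\Big(\sum_{\langle yy'\rangle\subset D}|J_{yy'}|^\gamma\Big)^{1/\gamma}.
\end{equation}
This is a weighted separator estimate of the kind due to Miller and Thurston~\cite{MiTh}. We prove it by the smallest-ball argument of Har-Peled~\cite{HP}.

Give each $y\in D$ the mass $\omega(y)=\sum_{y'\in D}|J_{yy'}|^\gamma$, summed over neighbors, and set $\alpha=5^{-d}/2$. We prove $W(U)\le C_2\,\omega(U)^{1/\gamma}$ for all $U\subset D$ by induction on $|U|$. If $|U|=1$ or $\omega(U)=0$, then $W(U)=0$. Otherwise, let $r\ge0$ be the smallest integer such that some lattice cube of radius $r$ (side $2r+1$) holds at least a fraction $\alpha$ of the mass of $U$. We split $U$ into two nonempty parts $U_1$ and $U_2$.

If $r=0$, let $U_1$ be the site in question, so that $W(U_1)=0$ and $\omega(U_2)\le(1-\alpha)\omega(U)$. By H\"older's inequality the bonds between the parts have total modulus at most $(2d)^{1/d}\omega(U)^{1/\gamma}\le2\omega(U)^{1/\gamma}$.

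If $r\ge1$, the concentric cube of radius $2r$ is covered by $5^d$ cubes of radius $r-1$, so it holds less than half the mass. It contains at most $d(5r)^d$ bonds. By H\"older's inequality, those belonging to $U$ have total modulus at most $5d^{1/d}r\,\omega(U)^{1/\gamma}\le8r\,\omega(U)^{1/\gamma}$. Among them, the sets of bonds leaving the concentric cubes of radii $r,\dots,2r-1$ are disjoint. One of these $r$ sets thus has total modulus at most $8\omega(U)^{1/\gamma}$. Let $U_1$ be the part of $U$ inside the corresponding cube. Both parts then have mass at most $(1-\alpha)\omega(U)$.

In either case, ordering $U_1$ before $U_2$ gives
\begin{align*}
W(U)&\le8\omega(U)^{1/\gamma}+\max\{W(U_1),W(U_2)\}\\
&\le\{8+C_2(1-\alpha)^{1/\gamma}\}\,\omega(U)^{1/\gamma}.
\end{align*}
The induction closes with $C_2=8/\{1-(1-\alpha)^{1/\gamma}\}$. Since $\omega(D)$ is twice the sum in Eq.~(\ref{eq:cut}), that bound follows.

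Suppose now that the disagreement clusters are subcritical, in the sense that for all $n\ge1$ and all $x$
\begin{equation}\label{eq:tail}
[\langle{\bf 1}_{|D|\ge n}\rangle_2]\le e^{-an},\qquad a\ge a_0>0 .
\end{equation}
We verify this below for $h\ge h_d$. Write $Y(D)$ for the sum of $J_{yy'}^2$ over the bonds inside $D$. If $|D|=n$ there are at most $dn$ such bonds. As $\gamma\le2$, Eq.~(\ref{eq:cut}) gives $W(D)\le Cn^{1/2-1/d}Y(D)^{1/2}$, and so for any $k\ge2$
\begin{equation}\label{eq:young}
4\beta W(D)\le\frac{Y(D)}{4k}+Ck\beta^2n^{1-2/d}.
\end{equation}
At most $(2de)^n$ connected sets of $n$ sites contain $x$, and $[e^{J_{yy'}^2/4}]=\sqrt2$. H\"older's inequality therefore yields
\begin{equation}
\big[\langle{\bf 1}_{|D|=n}\,e^{Y(D)/4k}\rangle_2\big]\le e^{-an/2}\left(2de\,2^{d/2}\right)^{n/k}.
\end{equation}
This step requires no independence between $D$ and the couplings. We fix $k$, depending only on $d$ and $a_0$, so that the right side is at most $e^{-an/4}$. Equation~(\ref{eq:key}) then gives
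\[
[\tau_x]\le4\sum_{n\ge1}n\exp\left(-\frac{an}{4}+C\beta^2n^{1-2/d}\right).
\]
The maximum of $C\beta^2n^{1-2/d}-an/8$ over $n$ is at most $C\beta^da^{1-d/2}$. Consequently
\begin{equation}\label{eq:up3}
\ln\tau\le C\left(1+\beta^da^{1-d/2}\right),
\end{equation}
with $C$ depending only on $d$ and $a_0$. Together with Eq.~(\ref{eq:low3}), this shows that $\ln\tau$ is of order $T^{-d}$ in any field for which Eq.~(\ref{eq:tail}) holds uniformly at low temperature.

To verify Eq.~(\ref{eq:tail}), note that the even sites of $D$ are connected by double steps, and that each even site has $2d^2$ neighbors of this kind. Also, $|D|$ is at most $2d+1$ times the number of its even sites. Suppose $\nu=2d^2\bar p<1$, and explore the cluster of $x$ in the dominating percolation. For it to contain $j+1$ sites, the first $2d^2j$ tests must find at least $j$ occupied sites. By the Chernoff bound this has probability at most $(\nu e^{1-\nu})^j$. We use this for $n\ge4d+2$, with $j\ge n/(2d+1)-1$. For smaller $n$ we use $[\langle{\bf 1}_{D\ne\emptyset}\rangle_2]\le\bar p\le\nu e^{1-\nu}$. Equation~(\ref{eq:tail}) follows with
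\begin{equation}\label{eq:a}
a=\frac{\nu-1-\ln\nu}{4d+2}.
\end{equation}

Let $Q$ be the upper tail of the standard Gaussian. The variable $X_y$ is the largest of $4^d$ signed sums of $2d$ couplings. For $0<\delta<1$, Eq.~(\ref{eq:py}) thus implies
\begin{equation}\label{eq:pbar}
\bar p\le4^d\,Q\!\left(\frac{(1-\delta)h}{\sqrt{2d}}\right)+2e^{-2\delta\beta h}.
\end{equation}
Choose $h_d\ge1$ so that $2d^2\,4^d\,Q(h_d/\sqrt{2d})<1$. By $Q(u)\le\rho_0e^{-u^2/2}/u$, the left side is below $0.9$ for $d=2$, $h_2=5$, and below $0.7$ for $d=3$, $h_3=8$. Take $\delta$ small, and then $c$ small. For $h\ge h_d$ and $T\le c/h$ we have $\beta h\ge h^2/c$, so Eq.~(\ref{eq:pbar}) keeps $\nu$ bounded away from $1$ and also gives $\nu\le Ce^{-c'h^2}$ for some $c'>0$. By Eq.~(\ref{eq:a}), $a\ge c''h^2$ with $c''>0$ throughout this region. Since $\beta^dh^{2-d}\ge1$ there, Eq.~(\ref{eq:up3}) is the upper bound in Eq.~(\ref{eq:main3}).

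We can now test the AG relation, using the total entropy as in Ref.~\cite{TM}. Fix $h>0$ and let $T\to0$. By Eq.~(\ref{eq:S}), $TS\ln\tau$ stays between two positive constants in $1d$, and also in $2d$ when $h\ge5$. In $3d$, Eq.~(\ref{eq:low3}) gives $TS\ln\tau\ge c(h)/T$, so the relation fails in every field. For $h\ge8$ it is replaced by
\begin{equation}\label{eq:AG3}
\frac{c(h)}{TS^2}\le\ln\tau\le\frac{C(h)}{TS^2}.
\end{equation}
The power $S^{-2}$ is the one obtained by Kirkpatrick and Wolynes~\cite{KW} from entropic nucleation with an ordinary surface tension. Here too it comes from balancing a surface against a volume, but the volume term is the improbability of the couplings.

\section{Conclusions}\label{sec:concl}

The Gaussian EA model in a field is a true super-Arrhenius system. In the chain, and in strong fields for $d\ge2$, its mean relaxation time is finite down to $T=0$ and $\ln\tau$ is of order $T^{-\max(2,d)}$. This confirms in those cases the view of Ref.~\cite{TM} that the VF singularity is only apparent. It also shows that the final growth of the mean time is not Arrhenius, and that the chain is a poor guide to three dimensions, where both the $1/T^2$ law and the AG relation break down.

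The results have two limits. First, they are asymptotic and concern the integral of $C(t)$, which is dominated by rare regions. They do not give the time needed for $C(t)$ to fall by a fixed factor, and they do not contradict fits made in an intermediate range of temperature. If $C(t)/C(0)$ were a stretched exponential at all times, with an exponent bounded away from zero, its time constant would obey the laws derived here. Second, the upper bound in $3d$ is established only for $h\ge8J$. At the field $h=2J$ used in Ref.~\cite{TM} we have the lower bound and the failure of the AG relation. A matching upper bound there would follow from Eq.~(\ref{eq:tail}), a purely static property of two replicas which we have not proved for such fields.

\end{document}
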